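\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short construction of translators]{A short construction of anisotropic and crystalline translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cesaroni, Kr\"oner and Novaga on bowl solitons for mean curvature flow with cylindrical, possibly crystalline, anisotropy and mobility. We solve for the flux of the Cahn--Hoffman field instead of the slope. The equation for the flux is not singular on the axis, so existence follows from Peano's theorem, and convexity, uniqueness and the asymptotics take a few lines each. The error term is explicit and requires no regularity. In the plane the same unknown gives a closed formula for the grim reaper.
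\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\phi$ and $\psi$ be two norms on $\R^{N+1}$, the anisotropy and the mobility. A family of sets moves by anisotropic mean curvature if its outward normal velocity is
\begin{equation}\label{flow}
V=-\psi(\nu)H_\phi,\qquad H_\phi=\div_\tau\nabla\phi(\nu),
\end{equation}
where $\nu$ is the outer unit normal. If $\phi$ is not differentiable, as in the crystalline case, $\nabla\phi(\nu)$ is replaced by a selection of $\partial\phi(\nu)$, called a Cahn--Hoffman field. We write $e=e_{N+1}$.

\begin{definition}
Let $K$ be the closed epigraph of a function $u$. We call $\partial K$ a \emph{graphical translator} with speed $c$ if $K+cte$ solves \eqref{flow}, and we call it \emph{entire} if $u$ is finite on $\R^N$.
\end{definition}

Since the norms are even, one may equally well evolve the subgraph. Replacing $u$ by $u(cx)/c$ turns speed $1$ into speed $c\ne0$, so we always take $c=1$.

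For Euclidean norms the basic examples are the grim reaper, for $N=1$, and the entire rotationally symmetric bowl, for $N\ge2$ \cite{AW,CSS}. The bowl is the only entire translator when $N=2$ \cite{W,SX}, but there are nonsymmetric convex ones when $N\ge3$ \cite{W}. The equation of the bowl is singular on the axis. This has been handled by barriers and approximation \cite{R}, by Schauder's fixed point theorem \cite{L}, and by shooting; see \cite{RS} for a collection of existence proofs.

Cesaroni, Kr\"oner and Novaga \cite{CKN} extended both examples to \eqref{flow}. Their main result \cite[Theorem 4.3]{CKN} gives, for cylindrical $\phi$ and $\psi$, a convex entire translator with a precise quadratic growth, which for regular $\phi$ is unique among symmetric ones. They solve an equation for the slope which has a second derivative of $\phi$ in the denominator. The proof uses two-sided bounds on this derivative, a family of solutions started off the axis and trapped under a nullcline, and compactness to reach the axis. The asymptotics come from excluding blow-up, uniqueness comes from the strong maximum principle, and a further estimate is needed for the nonsmooth limit.

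This note gives a simpler proof. The radial component $\sigma$ of the Cahn--Hoffman field satisfies
\[
\sigma'+(N-1)\frac\sigma r=h(\sigma),
\]
with $h$ bounded and nonincreasing, and three observations suffice.
\begin{itemize}
\item The equation for the flux $r^{N-1}\sigma$ has a right-hand side which is continuous up to $r=0$ and monotone. This gives existence and uniqueness.
\item At a fixed value of $\sigma$, the derivative $\sigma'$ increases with $r$. This gives convexity.
\item Multiplying by $r/h(\sigma)$ and integrating gives the asymptotics, with an explicit $O(r)$ error in place of $o(r^2)$. The same estimate controls the nonsmooth limit.
\end{itemize}
None of these steps involves second derivatives of $\phi$.

The symmetric ansatz and the use of smooth approximations come from \cite{CKN}. Integrating the radial divergence is a standard device, applied to the bowl in \cite{L}, and monotonicity is used for its uniqueness in \cite{R}. Our planar formula is a form of the classical parametrization of convex interfaces by their normal \cite{AG}, and dilated barriers are a usual way to exclude fattening \cite{BSS}.

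Section \ref{prel} fixes the notions of solution. Section \ref{grim} reproves the planar result \cite[Theorem 3.3]{CKN}. Section \ref{bowl}, which is independent of Section \ref{grim}, proves the main theorem.

\section{Definitions and preliminary results}\label{prel}

We say that $\phi$ is \emph{regular} if $\phi\in C^2(\R^{N+1}\setminus\{0\})$ and $\phi^2$ is uniformly convex. Put $\Phi(q)=\phi(q,-1)$ and $\Psi(q)=\psi(q,-1)$ for $q\in\R^N$. The outer normal to the epigraph of $u$ is parallel to $(\nabla u,-1)$. Hence the translator equation $\psi(\nu)H_\phi=-\nu\cdot e$ reads
\begin{equation}\label{trans}
\div Z=\frac1{\Psi(\nabla u)},\qquad Z\in\partial\Phi(\nabla u)\quad\text{a.e.}
\end{equation}
A locally Lipschitz function $u$ \emph{solves} \eqref{trans} if there is such a field $Z$, the divergence being taken in distributions. The corresponding Cahn--Hoffman field is $(Z,\,Z\cdot\nabla u-\Phi(\nabla u))$. For regular $\phi$ this is the weak form of the classical equation.

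We shall also check that our solutions agree with the level set flow
\begin{equation}\label{level}
U_t=\psi(\nabla U)\div\nabla\phi(\nabla U),\qquad U(\cdot,0)=U_0.
\end{equation}
The rest of this section serves only that purpose. We quote the well-posedness theory from \cite{CMNP1,CMNP2}.

\begin{theorem}\label{wp}
For all norms $\phi,\psi$ and every bounded uniformly continuous $U_0$, problem \eqref{level} has a unique continuous level set solution $U$ in the sense of \cite{CMNP1}. Moreover:
\begin{enumerate}
\item[(i)] if $\phi_n\to\phi$ and $\psi_n\to\psi$, the solutions with datum $U_0$ converge locally uniformly to $U$;
\item[(ii)] if $\phi\in C^2(\R^{N+1}\setminus\{0\})$, then $U$ is the viscosity solution.
\end{enumerate}
\end{theorem}

Part (ii) is usually stated for smooth elliptic norms. The form above follows from that case by (i) and the stability of viscosity solutions, on approximating $\phi$ in $C^2_{\rm loc}(\R^{N+1}\setminus\{0\})$.

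In case (ii) we use the standard comparison principle \cite{GGIS,G} as follows. Let $A_t=\mu(t)A+cte$, where $A$ is closed and convex with nonempty interior, and $\mu>0$ is smooth. If the inward normal velocity of $A_t$ is at least $\psi(\nu)H_\phi$, then an inequality $U\le-\delta$ on $A_t$ persists in time. If it is at most $\psi(\nu)H_\phi$, then an inequality $U\ge\delta$ outside $A_t$ persists. Bounds on $H_\phi$ are meant in the viscosity sense: an upper bound is tested on $C^2$ hypersurfaces touching the set from outside, and a lower bound on those touching its boundary from inside.

Let $K$ be the closed epigraph of $u$, and let $U_0$ be the signed distance from $\partial K$, negative in $K$ and truncated to $[-1,1]$. We say that $u$ \emph{translates in the level set sense} if, for all $t\ge0$, the function $U(\cdot,t)$ is negative in the interior of $K+te$ and positive outside $K+te$.

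\begin{lemma}\label{closure}
Let $\phi_n\to\phi$ and $\psi_n\to\psi$ be norms, with $\phi_n\in C^2(\R^{N+1}\setminus\{0\})$. Let $u,u_n:\R^N\to\R\cup\{+\infty\}$ be convex, lower semicontinuous, finite near the origin and zero there. Assume that:
\begin{enumerate}
\item[(a)] $-\nu\cdot e\le\psi_n(\nu)H_{\phi_n}\le-\nu\cdot e+\epsilon_n$ on the boundary of the epigraph of $u_n$, with $\epsilon_n\to0$;
\item[(b)] for each $\lambda>1$ and all large $n$, we have for every $x$
\[
u_n(x)\ge\lambda u(x/\lambda)-\lambda+1,\qquad u(x)\ge\lambda u_n(x/\lambda)-\lambda+1.
\]
\end{enumerate}
Then $u$ translates in the level set sense.
\end{lemma}

\begin{proof}
After a vertical shift, let $K$ and $K_n$ be the epigraphs of $u-1$ and $u_n-1$. Fix $\lambda>1$ and $T>0$. Then (b) says that $K_n\subset\lambda K$ and $K\subset\lambda K_n$ for large $n$. Since $K$ is convex and contains a ball about $0$, there is $\delta>0$ with $U_0\ge\delta$ outside $\lambda K$ and $U_0\le-\delta$ in $\lambda^{-1}K$. Let $\mu$ decrease linearly from $\lambda^{-2}$ to $\lambda^{-3}$ on $[0,T]$, and set
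\[
B_t=\lambda^2K_n+\lambda^{-2}te,\qquad A_t=\mu(t)K_n+\lambda^3te.
\]
By (a) and scaling, the inward velocity of $B_t$ is at most $\psi_n(\nu)H_{\phi_n}$. On $\partial A_t$ we have $\psi_n(\nu)H_{\phi_n}\le\lambda^3(-\nu\cdot e+\epsilon_n)$. The inward velocity of $A_t$ is at least $-\lambda^3\nu\cdot e+|\mu'|r_0$, where $r_0$ is the radius of a ball about $0$ contained in $\lambda^{-1}K$. So both families are barriers for large $n$, and $B_0\supset\lambda K$, $A_0\subset\lambda^{-1}K$. The solution $U_n$ for $\phi_n,\psi_n$ with datum $U_0$ therefore satisfies, for $t\le T$,
\[
U_n\ge\delta\ \text{ outside }\lambda^3K+\lambda^{-2}te,\qquad U_n\le-\delta\ \text{ in }\lambda^{-4}K+\lambda^3te.
\]
Let $n\to\infty$, using Theorem \ref{wp}(i), and then $\lambda\to1$.
\end{proof}

By convexity, $u(x)\ge\lambda u(x/\lambda)$, and likewise for $u_n$. Hence
\begin{equation}\label{easy}
\text{(b) holds at $x$ whenever }\ |u_n(x/\lambda)-u(x/\lambda)|\le1-1/\lambda.
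\end{equation}

\section{Grim reapers}\label{grim}

Let $N=1$ and $a=\phi(1,0)$. Since $\Phi(q)\ge a|q|-\phi(0,1)$, the Legendre transform $\Phi^*$ is bounded on $[-a,a]$. Its graph is the lower boundary of the Wulff shape $\partial\phi(0)$. Its right derivative $W$ is thus nondecreasing and integrable on $(-a,a)$, and $\sigma\in\partial\Phi(W(\sigma))$. Define
\begin{equation}\label{formula}
X(\sigma)=\int_0^\sigma\Psi(W(\tau))\,d\tau,\qquad Y(\sigma)=\int_0^\sigma W(\tau)\Psi(W(\tau))\,d\tau,\qquad |\sigma|<a.
\end{equation}

\begin{theorem}\label{planar}
For all norms $\phi,\psi$ on $\R^2$, the relation $u(X(\sigma))=Y(\sigma)$ defines a convex function on a bounded interval $I$. The boundary of its closed epigraph is a complete translator, also in the level set sense. If $\phi$ is regular, then $u\to+\infty$ at both ends of $I$, and a translate of $u$ is the unique maximal solution of
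\begin{equation}\label{planarode}
\Psi(u')\Phi''(u')u''=1,\qquad u(0)=u'(0)=0.
\end{equation}
\end{theorem}

\begin{proof}
Since $0<\min\Psi\le\Psi(q)\le C(1+|q|)$, the function $X$ is increasing and bounded, with Lipschitz inverse $Z$. Almost everywhere, $u'=W(Z)$, $Z\in\partial\Phi(u')$ and $Z'=1/\Psi(u')$. So $u$ is convex and solves \eqref{trans}. If $u$ is bounded at an end of $I$, the curve continues with a vertical half-line. There we extend the Cahn--Hoffman field $(Z,\Phi^*(Z))$ by its limit $(\pm a,\Phi^*(\pm a))\in\partial\phi(\pm1,0)$, so that $H_\phi=0=\nu\cdot e$.

If $\phi$ is regular, then $\Phi''>0$ and $W=(\Phi')^{-1}$. In the unknown $\sigma=\Phi'(u')$, equation \eqref{planarode} becomes the separable equation $\sigma'=1/\Psi(W(\sigma))$, whose solutions are $x=X(\sigma)+\text{const}$. By homogeneity, $q^2\Phi''(q)=\phi_{zz}(q,-1)\ge c/|q|$ for large $|q|$. Hence $Y=\int q\Psi(q)\Phi''(q)\,dq$ tends to $+\infty$ at both ends.

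For the level set statement, take regular $\phi_n\to\phi$ and apply \eqref{formula} with $\phi_n$ in place of $\phi$ and $\min\{\Psi,j\}$ in place of $\Psi$. This gives a bounded convex $C^2$ arc, on which $\psi(\nu)H_{\phi_n}=\max\{-\nu\cdot e,\psi(\nu)/j\}$, continued tangentially by two vertical half-lines. Thus the inequalities in Lemma \ref{closure}(a) hold with error $\max_{\mathbb S^1}\psi/j$. At the junctions they hold because the curve is convex and is straight on one side.

Now $W_n\to W$ a.e.\ and locally boundedly in $(-a,a)$. Let $n\to\infty$ and then $j\to\infty$. By dominated convergence, a diagonal sequence $u_n$ converges to $u$ locally uniformly in $I$, and its intervals $I_n$ converge to $I$. For large $n$ and $x\in\overline{I_n}\cup\overline I$, the point $x/\lambda$ lies in a fixed compact subset of $I$, so \eqref{easy} gives (b). For other $x$, (b) is trivial. Lemma \ref{closure} applies.
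\end{proof}

\begin{remark}
If the Wulff shape is a polygon, \eqref{formula} replaces each edge with normal $\nu$, $\nu\cdot e<0$, by a parallel edge which is $\psi(\nu)/|\nu\cdot e|$ times as long. For $\psi=\phi$ this is the curve of \cite[Remark 3.4]{CKN}.
\end{remark}

\section{Bowl solitons for cylindrical norms}\label{bowl}

Let $N\ge2$ and $m=N-1$. As in \cite{CKN}, assume that
\begin{equation}\label{cyl}
\phi(x,z)=F(\xi(x),z),\qquad\psi(x,z)=G(\xi(x),z),
\end{equation}
where $\xi$ is a norm on $\R^N$, and $F,G$ are norms on $\R^2$ which are even in each variable. Let $\rho=\xi^0$ be the dual norm of $\xi$, and put
\[
f=F(\cdot,1),\quad g=G(\cdot,1),\quad a=F(1,0),\quad b=G(1,0),\quad\alpha=F(0,1),\quad\beta=G(0,1).
\]
The functions $f$ and $g$ are even and convex, and
\begin{equation}\label{bounds}
at\le f(t)\le at+\alpha,\qquad bt\le g(t)\le bt+\beta\qquad(t\ge0).
\end{equation}
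By a \emph{profile} we mean a pair $(\sigma,w)$ of functions on $(0,\infty)$, with $w$ measurable and bounded on bounded sets, such that
\begin{equation}\label{profile}
r^m\sigma(r)=\int_0^r\frac{s^m}{g(w(s))}\,ds,\qquad\sigma(r)\in\partial f(w(r))\quad\text{for a.e. }r.
\end{equation}

\begin{lemma}\label{reduction}
Let $v$ be locally Lipschitz on $[0,\infty)$, and let $w=v'$ and $u=v\circ\rho$. If $(\sigma,w)$ is a profile, then $u$ solves \eqref{trans} with the Lipschitz field $Z=\sigma(\rho)\,x/\rho$. Conversely, if $\phi$ is regular and $u$ solves \eqref{trans}, then $w$ belongs to a profile.
\end{lemma}

\begin{proof}
Almost everywhere, $\xi(\nabla\rho)=1$ and $x\cdot\nabla\rho=\rho$. Hence $\Phi(\nabla u)=f(w)$ and $\Psi(\nabla u)=g(w)$. If $\sigma\in\partial f(w)$, then $|q\cdot x|\le\xi(q)\rho$ gives, for all $q$,
\[
\Phi(q)\ge f\Big(\frac{q\cdot x}\rho\Big)\ge f(w)+\sigma\Big(\frac{q\cdot x}\rho-w\Big)=\Phi(\nabla u)+\frac{\sigma x}\rho\cdot(q-\nabla u).
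\]
So $\sigma x/\rho\in\partial\Phi(\nabla u)$. For a profile, $0<\sigma\le r/(N\beta)$ and $\sigma'+m\sigma/r=1/g(w)$. Thus $Z$ is Lipschitz and $\div Z=\sigma'+m\sigma/\rho=1/\Psi(\nabla u)$.

If $\phi$ is regular, the only possible field is $Z=\nabla\Phi(\nabla u)=f'(w)\,x/\rho$. Testing \eqref{trans} with $\eta\circ\rho$, for $\eta\in C^1_c([0,\infty))$, gives \eqref{profile} with $\sigma=f'(w)$ a.e.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{core}
Assume that $f\in C^1$ and that $f'$ maps some half-line $[t_0,\infty)$, $t_0\ge0$, homeomorphically onto $[0,a)$, with inverse $W$. Then there is exactly one profile. It has $\sigma\in C^1(0,\infty)$ and $0\le\sigma'\le1/\beta$, the function $w=W(\sigma)$ is nondecreasing, and $v(r)=\int_0^rw$ satisfies
\begin{equation}\label{estimate}
\Big|v(r)-\frac{r^2}{2mab}\Big|\le\frac Nm\Big(\frac\alpha a+\frac\beta b\Big)r\qquad\text{for all }r\ge0.
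\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence and uniqueness.} Let $h=1/g(W)$ on $[0,a)$, extended by $h(0)$ to the left and by $0$ to the right. Then $h$ is continuous, nonincreasing and at most $1/\beta$. Every profile has $\sigma>0$, hence $w=W(\sigma)$, and so its flux $P=r^m\sigma$ solves
\begin{equation}\label{flux}
P'=r^mh(P/r^m),\qquad P(0)=0.
\end{equation}
The right-hand side is bounded by $r^m/\beta$, so it extends continuously by $0$ to $r=0$. By Peano's theorem, \eqref{flux} has a solution on $[0,\infty)$. It is unique, because $(P_1-P_2)^2$ is nonincreasing for any two solutions. The function $\sigma=P/r^m$ tends to $0$ as $r\to0$, is positive since $h(0)>0$, and satisfies
\begin{equation}\label{sigma}
\sigma'=h(\sigma)-\frac{m\sigma}r.
\end{equation}

\emph{Monotonicity.} Given $r>0$, let $s\in(0,r]$ be the first point at which $\sigma$ takes the value $\sigma(r)$. Then $\sigma'(s)\ge0$, and \eqref{sigma} gives $\sigma'(r)\ge\sigma'(s)\ge0$. In particular $h(\sigma)>0$, that is, $\sigma<a$. So $w=W(\sigma)$ is well defined and nondecreasing, and $(\sigma,w)$ is a profile.

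\emph{Asymptotics.} Multiply \eqref{sigma} by $rg(w)$:
\begin{equation}\label{identity}
r=r\,g(w)\sigma'+m\,g(w)\sigma.
\end{equation}
Put $C=a\beta+b\alpha$. By convexity and \eqref{bounds}, $\sigma w\ge f(w)-f(0)\ge aw-\alpha$. Together with $\sigma<a$ and \eqref{bounds}, this gives
\[
|g(w)\sigma-abw|\le C.
\]
Also $\int_0^aW=\int_0^\infty(a-f')\le\alpha$, so that
\[
\int_0^\infty g(w)\sigma'\,dr\le\int_0^a(bW+\beta)\le C.
\]
Integrating \eqref{identity} over $(0,R)$ therefore yields $|R^2/2-mab\,v(R)|\le CR+mCR$, which is \eqref{estimate}.
\end{proof}

\begin{theorem}\label{main}
Let $N\ge2$ and assume \eqref{cyl}. There is an entire convex function $u=v\circ\xi^0$ whose graph is a translator: it solves \eqref{trans} and translates in the level set sense. For every $x\in\R^N$,
\begin{equation}\label{growth}
\Big|u(x)-\frac{\xi^0(x)^2}{2(N-1)F(1,0)G(1,0)}\Big|\le\frac N{N-1}\Big(\frac{F(0,1)}{F(1,0)}+\frac{G(0,1)}{G(1,0)}\Big)\xi^0(x).
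\end{equation}
If $\phi$ is regular, then $u$ is, up to an additive constant, the only solution of \eqref{trans} which is a function of $\xi^0$. Thus the bowl is unique up to dilations and translations.
\end{theorem}

The uniqueness class is the symmetric one, as in the proof in \cite{CKN}. Some restriction is necessary, by the examples in \cite{W}.

\begin{proof}
If $\phi$ is regular, then $f''>0$ and Lemma \ref{core} applies with $t_0=0$. With Lemma \ref{reduction}, this proves uniqueness, and also the existence of a convex solution of \eqref{trans} satisfying \eqref{growth}. The general case and the level set statement follow from a single approximation.

\emph{Approximation.} Choose smooth regular norms $\xi_n\to\xi$ and $\tilde F_n\to F$, the latter even in each variable. We flatten $\tilde f_n=\tilde F_n(\cdot,1)$ near $0$. Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$, $\chi'>0$ on $(1,2)$ and $\chi=1$ on $[2,\infty)$. Define the even convex function $f_n$ by
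\[
f_n'(t)=\chi(nt)\tilde f_n'(t)\quad(t\ge0),\qquad f_n=\tilde f_n\quad\text{on }[2/n,\infty).
\]
The norms $F_n(t,s)=|s|f_n(t/s)$ are smooth away from $0$ and converge to $F$. Set
\[
\phi_n(x,z)=F_n(\xi_n(x),z),\qquad\psi_n(x,z)=G(\xi_n(x),z).
\]
On the cone $\xi_n(x)\le|z|/n$ we have $\phi_n=f_n(0)|z|$. Hence $\phi_n$ is smooth away from $0$, also along the axis. Lemma \ref{core}, with $t_0=1/n$, gives profiles $(\sigma_n,w_n)$, their primitives $v_n$, and convex translators $u_n=v_n\circ\xi_n^0$.

\emph{The limit.} The $\sigma_n$ are equi-Lipschitz and vanish at $0$. The $v_n$ are convex, nondecreasing and, by \eqref{estimate}, locally equibounded. Along a subsequence, $\sigma_n\to\sigma$ and $v_n\to v$ locally uniformly, and $w_n\to w=v'$ a.e. Both \eqref{profile} and \eqref{estimate} pass to the limit. So $u=v\circ\rho$ is convex, satisfies \eqref{growth}, and solves \eqref{trans} by Lemma \ref{reduction}.

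\emph{The level set flow.} We check the hypotheses of Lemma \ref{closure}, with $\epsilon_n=0$. Since $f_n''>0$ on $(1/n,\infty)$, the function $u_n$ is $C^2$ away from the origin, and (a) holds there with equality. At the origin $u_n$ has a conical point, because $w_n(0+)=1/n$, so no $C^2$ hypersurface touches from inside. One touching from outside has its normal in the cone above, where $D^2\phi_n=0$, so it has $H_{\phi_n}=0\le-\nu\cdot e$. This proves (a).

Finally, fix $\lambda>1$. Dilation by $\lambda$ divides the quadratic term in \eqref{growth} by $\lambda$. The constants and norms in the same estimate for $u_n$ converge to those for $u$. Hence (b) holds outside a fixed ball for all large $n$. Inside that ball it holds by \eqref{easy}.
\end{proof}

\begin{remark}
For the crystalline choice $F=G=|t|+|s|$, a profile is given by
\[
\sigma=\min\{r/N,1\},\qquad w=0\ \text{ for }r<N,\qquad w=r/m-1\ \text{ for }r>N,
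\]
in agreement with \cite[Remark 4.4]{CKN}. It is the only one. Indeed, for two profiles $\sigma_1>\sigma_2$ forces $w_1\ge w_2\ge0$, so $(P_1-P_2)^2$ is again nonincreasing, and $P$ determines $g(w)=1+w$. Here $v(r)=r^2/(2m)-r+\text{const}$ for $r\ge N$, so the linear order of the error in \eqref{growth} is optimal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} S.~J. Altschuler and L.~F. Wu, \emph{Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 101--111.

\bibitem{AG} S. Angenent and M.~E. Gurtin, \emph{Multiphase thermomechanics with interfacial structure 2. Evolution of an isothermal interface}, Arch. Rational Mech. Anal. \textbf{108} (1989), 323--391.

\bibitem{BSS} G. Barles, H.~M. Soner and P.~E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. \textbf{31} (1993), 439--469.

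\bibitem{CKN} A. Cesaroni, H. Kr\"oner and M. Novaga, \emph{Graphical translators for anisotropic and crystalline mean curvature flow}, arXiv:2107.12082.

\bibitem{CMNP1} A. Chambolle, M. Morini, M. Novaga and M. Ponsiglione, \emph{Existence and uniqueness for anisotropic and crystalline mean curvature flows}, J. Amer. Math. Soc. \textbf{32} (2019), 779--824.

\bibitem{CMNP2} A. Chambolle, M. Morini, M. Novaga and M. Ponsiglione, \emph{Generalized crystalline evolutions as limits of flows with smooth anisotropies}, Anal. PDE \textbf{12} (2019), 789--813.

\bibitem{CSS} J. Clutterbuck, O.~C. Schn\"urer and F. Schulze, \emph{Stability of translating solutions to mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{29} (2007), 281--293.

\bibitem{G} Y. Giga, \emph{Surface evolution equations. A level set approach}, Birkh\"auser, Basel, 2006.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. \textbf{40} (1991), 443--470.

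\bibitem{L} R. L\'opez, \emph{The translating soliton equation}, arXiv:1812.00592.

\bibitem{RS} H. Raji and O.~C. Schn\"urer, \emph{Existence proofs for rotationally symmetric translating solutions to mean curvature flow}, arXiv:2505.16688.

\bibitem{R} S. Rengaswami, \emph{Rotationally symmetric translating solutions to extrinsic geometric flows}, arXiv:2109.10456.

\bibitem{SX} J. Spruck and L. Xiao, \emph{Complete translating solitons to the mean curvature flow in $\R^3$ with nonnegative mean curvature}, Amer. J. Math. \textbf{142} (2020), 993--1015.

\bibitem{W} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. (2) \textbf{173} (2011), 1185--1239.

\end{thebibliography}

\end{document}
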